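# Parity is a Lipschitz function of energy: a one-inequality proof of the Caliceti–Graffi–Sjöstrand theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caliceti, Graffi and Sjöstrand proved that a PT-symmetric operator $H_0+igW$ has real spectrum if every eigenspace of $H_0$ has a definite parity and $\|gW\|$ is less than half the smallest level spacing. We prove this, with the same constant, from one application of Parseval's identity. The proof uses no perturbation series, continuation in $g$, block decomposition or resolvent estimate. The same idea gives a resolvent bound with the optimal constant, without assuming discrete spectrum.

## 1. The theorem and its known proofs

Let $(Pu)(x)=u(-x)$ on $L^2(\mathbb R^d)$. The main theorem of [1] is the following.

**Theorem 1** ([1, §3]). *Let $H_0$ be self-adjoint and bounded below in $L^2(\mathbb R^d)$, with compact resolvent and distinct eigenvalues $\ell_1<\ell_2<\cdots$. Assume:*

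1. *$\delta:=\frac12\inf_r(\ell_{r+1}-\ell_r)>0$;*
2. *on the eigenspace of each $\ell_r$, the operator $P$ acts as a sign $\varepsilon_r\in\{1,-1\}$.*

*Let $W\in L^\infty(\mathbb R^d)$ be real and odd, and let $g\in\mathbb R$ satisfy $|g|\,\|W\|_\infty<\delta$. Then $H=H_0+igW$, with domain $D(H_0)$, has real discrete spectrum.*

In [1], $H_0$ is also assumed to commute with complex conjugation. We do not need this.

### Previous work

The case of simple eigenvalues was proved in [2] by means of Riesz projections. For multiple eigenvalues, the proof in [1] analyses the degenerate Rayleigh–Schrödinger series to all orders, continues the result analytically in $g$, and then excludes further eigenvalues.

Other approaches use the indefinite form $\langle Pu,u\rangle$.

- Langer and Tretter [3] obtained reality criteria for PT-symmetric operators from the stability of eigenvalues of definite type.
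- Albeverio, Motovilov and Shkalikov [4] used Riccati equations. For unbounded operators with interlacing spectra, their condition is $\|gW\|\le 2\delta/\pi$. Under the strict inequality they also obtain similarity to a self-adjoint operator.
- Behrndt, Philipp and Trunk [5, Theorem 3.5 and Remark 3.6], extending a result of Langer, Markus and Matsaev [6], showed that
$$\begin{pmatrix}S_+&M\\-M^*&S_-\end{pmatrix},\qquad S_\pm=S_\pm^*,$$
has real spectrum if $\operatorname{dist}(\sigma(S_+),\sigma(S_-))\ge2\|M\|$. This contains Theorem 1. Finer enclosures, obtained from Schur complements, are in [7].

The simplest earlier proof known to me is that of [5]. It is written for approximate eigenvectors, so for a fair comparison we reduce it to an exact eigenvector $Hu=\lambda u$. It then runs as follows.

- (a) Split $u$ into even and odd parts $u_\pm$. Since $W$ is off-diagonal, $(H_0-\lambda)u_\pm=-igWu_\mp$.
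- (b) Show that $\lambda$ is at distance at least $\delta$ from all even levels or from all odd levels.
- (c) In each case, invert the corresponding block and bound its resolvent, obtaining $\|u_+\|<\|u_-\|$ or the reverse.
- (d) Conclude that $\langle Pu,u\rangle\ne0$, which forces $\lambda$ to be real.

### What is new

Hypotheses 1 and 2 together give

$$\delta P=f(H_0)\quad\text{for a 1-Lipschitz function } f.$$

This observation replaces (a)–(c) by a single inequality, with no splitting, no cases and no inversion. We keep step (d), which is classical. The inequality itself is the standard estimate behind the fact that a 1-Lipschitz map does not increase variance. To my knowledge, its use for this problem is new.

The resulting proof also needs less structure, because it does not use that the perturbation is off-diagonal (Remark 1).

Section 2 contains the whole proof of Theorem 1. Section 3 derives a sharp resolvent bound from the same idea, which is also new to my knowledge. Section 4 gives short proofs of the two companion theorems of [1].

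## 2. Proof of Theorem 1

Put $V=igW$, so that $\|V\|<\delta$. A bounded perturbation of $H_0$ has compact resolvent, so the spectrum of $H$ consists of isolated eigenvalues of finite multiplicity [8, Theorem III.6.29]. Let $Hu=\lambda u$ with $u\neq0$.

Let $f:\mathbb R\to\mathbb R$ join the points $(\ell_r,\delta\varepsilon_r)$ by line segments and be constant to the left of $\ell_1$. By hypothesis 1 its slopes lie in $[-1,1]$, and by hypothesis 2 we have $f(H_0)=\delta P$. Put $c=f(\operatorname{Re}\lambda)$. Then $|f(\ell_r)-c|\le|\ell_r-\lambda|$ for all $r$, so Parseval's identity in an eigenbasis of $H_0$ gives

$$\|\delta Pu-cu\|\;\le\;\|(H_0-\lambda)u\|\;=\;\|Vu\|\;<\;\|\delta Pu\|. \tag{$*$}$$

Subtracting an orthogonal vector cannot shorten $\delta Pu$, so $\langle Pu,u\rangle\ne0$. Hence

$$\lambda=\frac{\langle PHu,u\rangle}{\langle Pu,u\rangle}.$$

This quotient is real because $P$, $PH_0$ and $PV$ are symmetric. Indeed, $P$ commutes with $H_0$, and $(PV)^*=-igWP=igPW=PV$. ∎

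**Remark 1 (general perturbations).** The proof applies verbatim to every bounded $V$ with $PV$ symmetric and $\|V\|<\delta$. This includes complex potentials satisfying $V(-x)=\overline{V(x)}$ with nonzero real part. For such $V$, the block criterion of [5] guarantees reality in terms of $\|V\|$ alone only up to $\|V\|=\delta/2$, because the diagonal part of $V$ can use up $2\|V\|$ of the gap.

**Remark 2 (the endpoint).** If $\lambda\notin\mathbb R$, then $|f(\ell_r)-c|<|\ell_r-\lambda|$ for every $r$, and the first inequality in $(*)$ is strict. So the spectrum is still real when $\|V\|=\delta$.

**Remark 3 (no Jordan blocks).** Let $\|V\|<\delta$, and suppose that an eigenvector $u$ for $\lambda$ equals $(H-\lambda)w$. Since $P(H-\lambda)$ is symmetric,
$$\langle Pu,u\rangle=\langle w,P(H-\lambda)u\rangle=0,$$
contrary to $(*)$. Thus all eigenvalues are semisimple.

## 3. A sharp resolvent bound

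Let $A$ be a self-adjoint operator in a Hilbert space. Suppose its spectrum is the union of two nonempty closed sets $\sigma_+$ and $\sigma_-$ at distance at least $2\delta>0$. Let $J$ equal $\pm1$ on the spectral subspace of $\sigma_\pm$. Let $V$ be bounded with $JV$ self-adjoint, and put $H=A+V$.

**Theorem 2.** *For all $u\in D(A)$ and $z\in\mathbb C\setminus\mathbb R$,*

$$\|u\|^2\le\frac{\|Vu\|^2}{\delta^2}+\frac{\|(H-z)u\|^2}{(\operatorname{Im}z)^2}. \tag{1}$$

*Consequently, if $v:=\|V\|<\delta$, then $\sigma(H)\subset\mathbb R$ and*

$$\|(H-z)^{-1}\|\le\frac{\delta}{\sqrt{\delta^2-v^2}}\cdot\frac1{|\operatorname{Im}z|}. \tag{2}$$

*The constant in (2) is optimal for every $v\in[0,\delta)$.*

*Proof.* Normalise $\|u\|=1$, and write $z=a+ib$ and $k=\langle Ju,u\rangle$. The function
$$f(t)=\max\{\delta-\operatorname{dist}(t,\sigma_+),\,-\delta\}$$
is 1-Lipschitz, and $f(A)=\delta J$. As in $(*)$, the spectral theorem gives
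$$\|(A-a)u\|^2\ge\|\delta Ju-f(a)u\|^2\ge\delta^2(1-k^2).$$

Put $w=u-kJu$ and $y=(A-a)u-ibw$. Then $w\perp Ju$ and $\|w\|^2=1-k^2$. Since $\langle(A-a)u,w\rangle$ is real,
$$\|y\|^2=\|(A-a)u\|^2+b^2\|w\|^2\ge(\delta^2+b^2)(1-k^2).$$

Next, $(H-z)u=(y+Vu)-ibkJu$. The number $\langle y+Vu,Ju\rangle=\langle J(H-a)u,u\rangle$ is real, so
$$\|(H-z)u\|^2=\|y+Vu\|^2+b^2k^2.$$

The triangle and Cauchy–Schwarz inequalities now give
$$1-k^2\le\frac{(\|Vu\|+\|y+Vu\|)^2}{\delta^2+b^2}\le\frac{\|Vu\|^2}{\delta^2}+\frac{\|y+Vu\|^2}{b^2}.$$
Adding $k^2$ proves (1).

If $v<\delta$, then (1) shows that the closed operator $H-z$ and its adjoint $J(H-\bar z)J$ are both bounded below. Hence $H-z$ is invertible, and (1) gives (2).

For optimality, take
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A=\delta J,\qquad V=\begin{pmatrix}0&v\\-v&0\end{pmatrix}.$$
The eigenvalues of $H$ are $\pm\mu$, where $\mu=\sqrt{\delta^2-v^2}$. The eigenprojection $(H+\mu)/(2\mu)$ has rank one, so its norm equals its Hilbert–Schmidt norm, which is $\delta/\mu$. Therefore $b\,\|(H-\mu-ib)^{-1}\|\to\delta/\mu$ as $b\downarrow0$. ∎

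This standard example has non-real eigenvalues when $v>\delta$, so the threshold $\delta$ in Theorem 2 is optimal as well.

## 4. The two companion theorems of [1]

The first identifies the resonant oscillators to which Theorem 1 applies.

**Proposition 3.** *Let $H_0=\frac12\sum_{k=1}^d(-\partial_k^2+\omega_k^2x_k^2)$ with $\omega_k=\alpha n_k$, where $\alpha>0$ and the $n_k$ are positive integers with greatest common divisor 1. Then hypothesis 1 holds, with $\delta=\alpha/2$. Hypothesis 2 holds if and only if every $n_k$ is odd.*

*Proof.* The Hermite basis function with index $m\in\mathbb N_0^d$ has energy $\alpha\,n\cdot m+\frac12\sum_k\omega_k$ and parity $(-1)^{m_1+\dots+m_d}$. Energy differences are multiples of $\alpha$, and the difference $\alpha$ occurs by Bézout's identity.

If all $n_k$ are odd, then $n\cdot m\equiv\sum_k m_k\pmod 2$, so the energy determines the parity. Otherwise some $n_j$ is even and some $n_k$ is odd. The indices $n_ke_j$ and $n_je_k$ then have equal energy and opposite parity. ∎

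This gives both assertions in [1]. If $\omega_k=\omega p_k/q_k$ with all $p_k,q_k$ odd, then $n_k$ divides the odd number $p_k\prod_{j\ne k}q_j$, so Theorem 1 applies. For $d=2$, hypothesis 2 holds exactly when $\omega_1/\omega_2$, in lowest terms, is a quotient of odd integers.

The second is the non-diagonalizable example. Put $a_j=(x_j+\partial_j)/\sqrt2$ and $N=a_1^*a_1+a_2^*a_2+1$ in $L^2(\mathbb R^2)$.

**Proposition 4.** *For real $g$ with $0<|g|<2$, the operator $K=N+ig\,a_2^*a_1$ on $D(N)$ has compact resolvent and spectrum $\{1,2,\dots\}$. The eigenvalue $m+1$ has geometric multiplicity 1 and algebraic multiplicity $m+1$.*

*Proof.* Let $\psi_h$ be the normalised Hermite functions, and let $\mathcal H_m$ be spanned by $\phi_h=\psi_h(x_1)\psi_{m-h}(x_2)$ for $0\le h\le m$. Then $L^2(\mathbb R^2)=\bigoplus_m\mathcal H_m$, and $K$ acts on $\mathcal H_m$ as
$$K_m=(m+1)+igD_m,\qquad D_m\phi_h=\sqrt{h(m+1-h)}\,\phi_{h-1},\qquad \phi_{-1}=0.$$
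Thus $K_m$ is similar to a single Jordan block of size $m+1$, and $\|D_m\|\le(m+1)/2$.

For $z\notin\{1,2,\dots\}$ every $K_m-z$ is invertible, and
$$\|(K_m-z)u\|\ge\big((1-|g|/2)(m+1)-|z|\big)\|u\|.$$
Hence $\|(K_m-z)^{-1}\|=O(1/m)$. The operator $\bigoplus_m(K_m-z)^{-1}$ is therefore compact, maps into $D(N)$, and inverts $K-z$. Since different blocks have different eigenvalues, the multiplicities are those of the blocks. ∎
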